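# A Short Proof of the Optimality of Contingent Payment Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contingent payment mechanism $\mathrm{CP}(W)$ of Ma, Meir, Parkes and Zou assigns a resource to one of several agents who are unsure whether they will use it, and penalizes a no-show. Its authors proved two main theorems under a list of axioms: no mechanism dominates $\mathrm{CP}(W)$ in welfare, and $\mathrm{CP}(W)$ is optimal at every generic profile among mechanisms that always allocate and have an ordered payment space. We give short, self-contained proofs of both. The first theorem follows from testing a rival mechanism on one family of three-point distributions. This argument also removes the assumptions of anonymity, deterministic assignment and positive responsiveness. The second follows from capping an agent's value and comparing two affine functions.

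## 1 Introduction

Consider an observatory that hands out a night of telescope time a month in advance. Each applicant knows how likely she is to be ready, but the observatory does not, and it would like the telescope to be used. A fine for not showing up helps in two ways. It encourages the chosen applicant to come, and the size of the fine she will accept says something about her reliability.

Ma, Meir, Parkes and Zou [7] turn this observation into a mechanism. Suppose that society gains $W$ when the resource is used. Under their mechanism $\mathrm{CP}(W)$, agents compete on the no-show penalty until it reaches $W$, and on an upfront payment after that. When competition is weak, the penalty stops short of $W$ and welfare can be lost. The two main theorems of [7] describe the sense in which this loss is unavoidable.

The original proofs rest on ten lemmas, which characterize the possible outcomes of every admissible mechanism and describe how welfare varies among them. We show that the first theorem needs none of this characterization, and that the second needs only two facts with short proofs.

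### 1.1 Our Results

Theorem 1 shows that $\mathrm{CP}(W)$ is not dominated, which is Theorem 3 of [7]. We replace the winner by a test type for which $\mathrm{CP}(W)$ is fully efficient. A rival that is never worse must be efficient there too, and this alone forces it to charge the $\mathrm{CP}(W)$ payment. The proof involves no analysis of ties or envy. It therefore covers mechanisms that treat agents asymmetrically or randomize the assignment arbitrarily.

Theorem 2 shows that $\mathrm{CP}(W)$ is optimal profile by profile among mechanisms that always allocate and have an ordered payment space, which is Theorem 4 of [7]. Here we keep two intermediate statements from [7]: winners are not subsidized, and winners are not envied. The rest is simplified in three ways.

- Welfare is affine in the societal value. This replaces the derivative, crossing and monotonicity arguments of [7, Lemmas 2, 3, 5].
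- Every auxiliary type is an explicit random variable, so no distribution has to be recovered from a convex function [7, Lemmas 6, 7]. One capped type replaces the case analysis for ties [7, Lemma 8].
- The ordering is used once, to compare two base payments. This replaces [7, Lemma 10] and the geometry of upper envelopes.

### 1.2 Related Work

The closest work is [7], to which the model, the mechanism and both theorems are due. We use the numbering of its full version, and know of no other proof of these theorems. Our proof of Theorem 2 borrows three devices from it: testing the budget with an agent of small value, giving one agent the type of another, and lowering a utility curve by a constant. Ma, Meir, Parkes and Wu-Yan [6] extend the model to present-biased agents. Courty and Li [2] study similar contracts for a seller who maximizes revenue.

That efficiency and dominant strategies determine payments is a classical idea, due to Green and Laffont [3] and Holmström [4]. Our proof of Theorem 1 is in this spirit. The difference is that $\mathrm{CP}(W)$ is efficient only at some profiles, so we have to find enough of them.

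Ashlagi and Serizawa [1] characterize the Vickrey rule by anonymity. Morimoto and Serizawa [8] and Kazumura, Mishra and Serizawa [5] study axioms for minimum-price mechanisms without quasi-linearity. Copying an agent's type is a standard step in this literature. Payments there are scalars, whereas here they have two parts and affect a later decision. None of the cited results is used in our proofs.

## 2 Preliminaries

There are $n\ge 2$ agents, one resource, and a societal value $W\in[0,\infty)$ for its use. In period 0, agent $i$ knows only the distribution $F_i$ of her value $V_i\in[-\infty,\infty)$. As in [7], the value $-\infty$ means that she cannot come. A *type* is any such distribution that satisfies

$$\text{(A1)}\ \ \mathbb E[V_i^+]>0,\qquad\qquad \text{(A2)}\ \ \mathbb E[V_i^+]<\infty,$$

where $x^+=\max\{x,0\}$. We often name a type by its random variable, and write $F=(F_1,\dots,F_n)$ for a profile.

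A *two-part payment* $(z,y)\in\mathbb R^2$ consists of a no-show penalty $z$ and a base payment $y$. In period 1, the assigned agent learns her value $V$ and uses the resource exactly when $V\ge -z$. Let $u_V(z)=\mathbb E[\max\{V,-z\}]$. Her expected utility is

$$u_V(z)-y=\mathbb E\big[\max\{V-y,\,-(y+z)\}\big].\tag{1}$$

The function $u_V$ is finite, convex, continuous and non-increasing, with $u_V(0)=\mathbb E[V^+]$ and $u_V(z)\ge -z$. We say that $V$ *accepts* $(z,y)$ if $u_V(z)\ge y$, and *rejects* it otherwise.

It is useful to treat the societal value as a variable $s$. The welfare generated by type $V$ under penalty $z$ is then

$$sw_V(z;s)=\mathbb E\big[(V+s)\,\mathbf 1\{V\ge -z\}\big].$$

This is affine in $s$. Comparing integrands gives

$$sw_V(z;s)\le \mathbb E[(V+s)^+]=s+u_V(s),\quad\text{with equality if } s=z.\tag{2}$$

We write $sw_V(z)$ for $sw_V(z;W)$, and use the subscript $i$ in place of $V_i$.

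### 2.1 Two-Period Mechanisms

We describe a mechanism $\mathcal M$ by its equilibrium outcomes. At a profile $F$, each agent $i$ receives an *offer* $(q_i,z_i,y_i)$. She is assigned the resource with probability $q_i$, and in that event faces the payment $(z_i,y_i)$. We require $\sum_i q_i\le1$, and say that $\mathcal M$ *always allocates* if equality holds at every profile. Any agent with $q_i>0$ is called a *winner*. The welfare is $sw_{\mathcal M}(F)=\sum_i q_i\,sw_i(z_i)$.

Write $V'\succ V$ if the two distribution functions differ, $F_{V'}\le F_V$, and $F_{V'}(v)<F_V(v)$ whenever $F_{V'}(v)<1$ and $F_V(v)>0$. We consider the following properties, each required at all profiles.

- **P1. Dominant strategies.** With $F_{-i}$ fixed, no type of agent $i$ gets a higher utility $q\,(u_i(z)-y)$ from another type's offer $(q,z,y)$ than from her own.
- **P2. Individual rationality.** Every winner accepts her payment.
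- **P3. No deficit.** $\sum_i q_i\,\big(y_i+z_i\,\mathbb P[V_i<-z_i]\big)\ge0$.
- **P4. Anonymity.** If $F_i=F_j$, then $q_i=q_j$.
- **P5. Positive responsiveness.** If $0<q_i<1$, then replacing $V_i$ by any type $V'\succ V_i$ gives agent $i$ the resource with probability one.
- **P6. No transfers for unassigned agents.** An agent who is not assigned neither pays nor is paid. This is built into the definition of an offer.

The mechanisms of [7] have general message spaces. Composing any mechanism that satisfies (P1)–(P6) of [7] with its equilibrium map from types to messages gives one that satisfies the list above. Our (P4) and (P5) are weaker than theirs. In particular, their (P5) also restricts randomization to ties.

By (2), no mechanism has welfare above $W+\max_i u_i(W)$. We call a mechanism *efficient at $F$* if it attains this bound.

An assigned agent's utility and her expected payment add up to her expected value from use. So under (P3), if type $V$ is assigned with probability one at $(z,y)$, then

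$$u_V(z)-y\ \le\ \mathbb E\big[V\,\mathbf 1\{V\ge -z\}\big]\ \le\ \mathbb E[V^+].\tag{3}$$

**Definition 1** (Ordered payment space). The *payment space* of $\mathcal M$ is the set of payments faced by winners, over all profiles. It is *ordered* if, whenever some type strictly prefers one of its elements to another, every type weakly prefers the first to the second.

## 3 Contingent Payment Mechanism

If $u_i(W)<0$, then $u_i$ has a unique zero $z_i^0\in(0,W)$ and is negative to the right of it. This is because $u_i(0)>0$, and a convex non-increasing function decreases strictly until it becomes constant.

**Definition 2** (The mechanism $\mathrm{CP}(W)$ in equilibrium [7]). Agent $i$ bids the payment $(W,u_i(W))$ if $u_i(W)\ge0$, and $(z_i^0,0)$ otherwise. Bids are ranked by the sum of their two parts, with ties broken uniformly at random. The highest bidder gets the resource, and her payment is the second-highest bid. A profile is *generic* if all bids are distinct.

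**Proposition 1.** *$\mathrm{CP}(W)$ satisfies (P1)–(P6), always allocates, and has an ordered payment space.*

The verification is routine and appears in Appendix A. The next example shows that $\mathrm{CP}(W)$ need not be efficient.

**Example 1.** Let $W=10$. Agent 1 has value $20$ with probability $1/10$, and agent 2 has value $1$ with probability $1/2$. Otherwise their values are $-\infty$. The bids are $(20/9,0)$ and $(1,0)$, so agent 1 wins and the welfare is $3$. Giving the resource to agent 2 for free yields $5.5$. Assigning it by a fair coin, with no payments, yields $4.25$.

A rival can do better only where $\mathrm{CP}(W)$ is inefficient. We record what the bids tell us at such profiles.

**Lemma 1.** *Let $F$ be a generic profile at which $\mathrm{CP}(W)$ is not efficient. Call the winner agent 1, and let $c$ be her penalty. Then $0<c<W$, her base payment is zero, and:*

1. *for each $j\ne1$, we have $u_j(c)\le0$, and $u_j(z)<0$ for all $z>c$;*
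2. *$u_1(c)>0$, and $u_1(z)<u_1(c)$ for all $z>c$.*

*Proof.* If $c=W$, then agent 1 maximizes $u_i(W)$, and the outcome is efficient by (2). So $c<W$, and each $j\neq 1$ bids $(z_j^0,0)$ with $0<z_j^0\le c$. This proves everything except part 2.

By genericity, agent 1 bids a penalty $b>c$, and $u_1(b)\ge0$. Suppose that $V_1\ge -c$ almost surely. Then $u_1(W)=u_1(b)\ge0>u_j(W)$ for all $j\ne1$, and $sw_1(c)=sw_1(W)$, so the outcome is again efficient. Hence $\mathbb P[V_1<-c]>0$. This gives $u_1(z)<u_1(c)$ for all $z>c$, and taking $z=b$ gives $u_1(c)>0$. ∎

## 4 Characterization and Optimality of CP

### 4.1 CP Is Not Dominated

**Theorem 1.** *Let $\mathcal M$ satisfy (P1)–(P3) and (P6). If $sw_{\mathcal M}(F)\ge sw_{\mathrm{CP}(W)}(F)$ at every generic profile, then equality holds at every generic profile. Moreover, the two mechanisms have the same assignment and payment at every generic profile where $\mathrm{CP}(W)$ is not efficient.*

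Intuitively, we test $\mathcal M$ on an agent who almost always comes if the penalty is at least $c$, almost never comes otherwise, and can barely afford the penalty $c$. Welfare forces her penalty up to $c$, while participation and the budget leave no room above it.

*Proof.* Where $\mathrm{CP}(W)$ is efficient there is nothing to prove. Otherwise, take $F$, agent 1 and $c$ as in Lemma 1, and keep $F_{-1}$ fixed. For $0<\delta<1/2$, consider the type

$$T_\delta=\begin{cases} c/\delta-c+\delta & \text{with probability }\delta,\\ -c & \text{with probability }1-2\delta,\\ -\infty & \text{with probability }\delta.\end{cases}$$

Its utility function $u_\delta$ satisfies $z+u_\delta(z)=\big(c+\delta^2+\delta(z-c)\big)^++(1-2\delta)(z-c)^+$. Therefore

$$u_\delta(z)=\delta\,(c+\delta-z)\ \text{ for } z\ge c,\qquad\quad \lim_{\delta\to0}u_\delta(z)=(c-z)^+\ \text{ for all } z.\tag{4}$$

*Step 1: The test type wins, with a penalty of at least $c$.* Since $u_\delta(c)>0$, the profile $(T_\delta,F_{-1})$ is generic, and $\mathrm{CP}(W)$ assigns the resource to agent 1 with penalty $c$. She uses it whenever her value is finite, so the welfare is $\mathbb E[(T_\delta+W)^+]=W+u_\delta(W)$.

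Take $\delta$ small enough that $u_\delta(W)>u_j(W)$ for all $j\ne1$. This is possible because $u_\delta(W)\to0$ and $u_j(W)<0$. By (2), $\mathcal M$ can match this welfare only by assigning the resource to agent 1 with probability one. It must also have her use the resource at value $-c$, since $W-c>0$. So her payment $(z_\delta,y_\delta)$ under $\mathcal M$ has $z_\delta\ge c$.

*Step 2: No offer is cheaper than $(c,0)$.* By (3), the test type's utility is at most $\mathbb E[T_\delta\mathbf 1\{T_\delta>-\infty\}]=\delta(c+\delta)$. Let $(q,z,y)$, with $q>0$, be the offer to any type of agent 1. Then (P1) gives $q\,(u_\delta(z)-y)\le\delta(c+\delta)$. Letting $\delta\to0$ yields $y\ge(c-z)^+$, that is,

$$y\ge0\qquad\text{and}\qquad y+z\ge c.\tag{5}$$

*Step 3: The true type gets exactly $(c,0)$.* By (5), (P2) and (4), we have $0\le y_\delta\le\delta(c+\delta-z_\delta)$. Thus $c\le z_\delta\le c+\delta$ and $0\le y_\delta\le\delta^2$.

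Let $(q,z,y)$ be agent 1's offer at $F$. By (P1), her utility is at least $u_1(z_\delta)-y_\delta$, which tends to $u_1(c)>0$. So $q>0$, and (1) and (5) give

$$0<u_1(c)\ \le\ q\,\mathbb E\big[\max\{V_1-y,-(y+z)\}\big]\ \le\ q\,\mathbb E\big[\max\{V_1,-c\}\big]=q\,u_1(c).$$

Hence $q=1$, and the two integrands agree almost surely. The event $V_1>0$ has positive probability, so $y=0$. Now $z\ge c$ and $u_1(z)=u_1(c)$, so $z=c$ by Lemma 1. This is the $\mathrm{CP}(W)$ outcome. ∎

### 4.2 Optimality with Ordered Payment Spaces

For optimality profile by profile, (P4) and (P5) are both needed. In Example 1, always choosing agent 2 violates only (P4), the fair coin violates only (P5), and both beat $\mathrm{CP}(W)$. These two axioms enter only through the next two lemmas, whose statements correspond to Lemmas 9 and 4(ii) of [7].

**Lemma 2** (No subsidy). *Under (P1)–(P6), every winner's payment satisfies $y\ge0$ and $y+z\ge0$.*

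*Proof.* Suppose that an agent has an offer $(q,z,y)$ with $q>0$ and $r=-\min\{y,y+z\}>0$. Fix the other agents' types. By (1) and (P1), every type with a constant positive value gets utility at least $qr$, and so is a winner. Either the constant type $qr/3$ is assigned with probability one, or by (P5) the constant type $2qr/3$ is. Both contradict (3). ∎

We use one operation on types. Given a type $V$ and $0<d<\mathbb E[V^+]$, choose $m>0$ with $\mathbb E[(V-m)^+]=d$. Such an $m$ exists because this expectation falls continuously from $\mathbb E[V^+]$ towards $0$ as $m$ grows. We call the type $C=\min\{V,m\}$ the *$d$-cap* of $V$. It satisfies

$$u_C(z)=\max\{u_V(z)-d,\,-z\},\qquad\text{and}\qquad u_C(z)=u_V(z)-d\ \text{ for } z\ge -m.\tag{6}$$

Indeed, $\max\{V,-z\}\le\max\{C,-z\}+(V-m)^+$, with equality when $z\ge -m$, while $u_C(z)=-z$ when $z<-m$.

**Lemma 3** (No envy). *Under (P1)–(P6), if agent $i$ is a winner with payment $(z_i,y_i)$, then $u_j(z_i)\le y_i$ for all $j\ne i$.*

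*Proof.* Suppose that $u_j(z_i)>y_i$. Keep $F_{-i}$ fixed and give agent $i$ the type $V=V_j$. By (P1), her new offer $(q,z,y)$ has utility $d=q\,(u_V(z)-y)>0$. By (P4), $q\le1/2$. Hence

$$0<d<u_V(z)-y\le\mathbb E[V^+],$$

where the last inequality uses (1) and Lemma 2. So the $d$-cap $C$ of $V$ exists, and $u_C(z)>y$.

Let $T$ equal $C$ with probability $1-\eta$, and $-\infty$ otherwise. Choose $\eta\in(0,1)$ small enough that $u_T(z)>y$. Then $V\succ T$, because $\mathbb P[T>v]\le(1-\eta)\,\mathbb P[V>v]$ for all $v$.

By (P1), the offer $(q',z',y')$ to $T$ gives her positive utility, so $q'>0$. If $q'<1$, then (P5) would give $q=1$. So $q'=1$. By Lemma 2,

$$u_C(z')\ge u_T(z')>y'\ge -z'.$$

Now (6) gives $u_V(z')-d=u_C(z')>y'$. Type $V$ therefore gets more than $d$ from the offer to $T$, contradicting (P1). ∎

**Theorem 2.** *Let $\mathcal M$ satisfy (P1)–(P6), always allocate, and have an ordered payment space. Then $sw_{\mathcal M}(F)\le sw_{\mathrm{CP}(W)}(F)$ at every generic profile $F$.*

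Intuitively, an agent who is charged a penalty above $c$ could report a capped value and still win on better terms. A winner who is charged less than $c$, and is not envied, generates no more welfare than the $\mathrm{CP}(W)$ outcome.

*Proof.* We may assume that $\mathrm{CP}(W)$ is not efficient at $F$, and take agent 1 and $c$ as in Lemma 1. Let $i$ be any winner under $\mathcal M$ at $F$, with payment $(z,y)$. It suffices to show that $sw_i(z)\le sw_1(c)$.

*Step 1: The penalty satisfies $z\le c$.* Suppose that $z>c$. Since $y\ge0$, every $j\ne1$ rejects $(z,y)$. So $i=1$, and her utility is at most $u_1(z)-y$. By Lemma 1, we can choose $d$ with

$$0\le u_1(z)-y<d<u_1(c)-y\le\mathbb E[V_1^+].$$

Let $C=\min\{V_1,m\}$ be the $d$-cap of $V_1$. By (6), and since $C\le m$,

$$u_C(z)<y<u_C(c)\le m.$$

Thus every agent in the profile $(C,F_{-1})$ rejects $(z,y)$.

Let $k$ be a winner at this new profile, with payment $(z',y')$. She accepts it, so she strictly prefers it to $(z,y)$. Because the payment space is ordered, every type weakly prefers $(z',y')$ to $(z,y)$. A type with a large constant value never pays either penalty, so $y'\le y$.

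If $k\ne1$, then $u_k(z')\ge y'\ge0$ gives $z'\le c$. Then $u_C(z')\ge u_C(c)>y\ge y'$, contradicting Lemma 3. So agent 1 is the only winner. As $\mathcal M$ always allocates, she gets the resource with probability one.

By Lemma 2, $z'\ge -y'\ge -y>-m$. So if her type is $V_1$ and she reports $C$, then by (6) her utility is

$$u_1(z')-y'=u_C(z')-y'+d\ \ge\ d\ >\ u_1(z)-y.$$

This contradicts (P1).

*Step 2: Comparing welfare.* We have

$$u_1(z)\le u_i(z)\qquad\text{and}\qquad u_1(c)\ge u_i(c).$$

Both inequalities are trivial if $i=1$. If $i\neq1$, the first follows from Lemma 3 and (P2), and the second holds strictly by Lemma 1. In particular, $z=c$ forces $i=1$, and then we are done.

Let $z<c$, and consider the affine function $D(s)=sw_1(c;s)-sw_i(z;s)$. By (2),

$$D(z)\le u_1(z)-u_i(z)\le0\qquad\text{and}\qquad D(c)\ge u_1(c)-u_i(c)\ge0.$$

Since $z<c<W$, it follows that $D(W)\ge0$. This says that $sw_i(z)\le sw_1(c)$. ∎

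## 5 Conclusion

We have given direct proofs of the two optimality theorems for $\mathrm{CP}(W)$. The first holds because $\mathrm{CP}(W)$ is efficient at enough profiles to determine the payments of any rival that is never worse. The second holds because an ordered payment space keeps the penalty from exceeding that of $\mathrm{CP}(W)$ wherever the latter is inefficient. Anonymity and positive responsiveness matter only for the second theorem.

A natural next question is whether test types of the same kind can identify undominated mechanisms for assigning several resources.

## Appendix A: Proof of Proposition 1

All bids lie on the path that runs from $(0,0)$ to $(W,0)$ and then upwards in $y$. Both $y$ and $y+z$ are non-decreasing along this path. By (1), every type's utility is non-increasing along it, so the payment space is ordered.

An agent's utility at her own bid is zero. So winning at the highest competing bid is weakly good for her if that bid is at most her own, and weakly bad if it is at least her own. Her report does not affect that bid, which gives (P1) and (P2). Payments are non-negative, which gives (P3). Properties (P4) and (P6), and the fact that the resource is always allocated, are part of the definition.

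For (P5), let $V'\succ V$ and $z\ge0$. Then

$$u_{V'}(z)-u_V(z)=\int_{-z}^{\infty}\big(F_V(v)-F_{V'}(v)\big)\,dv.$$

The integrand is non-negative and right-continuous. If $F_V(0)>0$, it is positive at $v=0$, because $F_{V'}(0)<1$ by (A1). If $F_V(0)=0$, it is positive at some $v>0$, because the distributions differ. In both cases the integral is positive.

So $V'$ has positive utility at the bid of $V$, and therefore bids strictly higher. If $V$ was tied for the highest bid, then $V'$ wins with probability one. ∎
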